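\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\cc}{\mathsf{c}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\lac}{lac}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Triangular bases and Jordan blocks for somewhere-to-below shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit basis of each Specht module of the Hecke algebra, over
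any commutative ring, in which all somewhere-to-below shuffles are
triangular. This extends Grinberg's eigenvalue theorem for one-sided cycle
shuffles. We then show that a coincidence of eigenvalues can destroy
diagonalizability only if it involves a \emph{tight pair} of lacunar sets.
For the symmetric group in characteristic $0$, every tight pair of sets of
equal size generically does so. Finally, we prove that the random-to-below
shuffle of $n$ cards is not diagonalizable for any $n\geq21$ with
$n\equiv3\pmod 9$.
\end{abstract}

\tableofcontents

\section{Introduction}

We sharpen the description, due to Grinberg \cite{Gri}, of the action of the
somewhere-to-below shuffles on Specht modules.

These shuffles were introduced by Grinberg and Lafreni\`ere \cite{GL}. They
are the elements
\[
t_\ell=1+s_\ell+s_\ell s_{\ell+1}+\cdots+s_\ell s_{\ell+1}\cdots s_{n-1}
\qquad(1\leq\ell\leq n)
\]
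of $\kk[S_n]$, where $s_i$ swaps $i$ and $i+1$. A linear combination
$t_\omega=\sum_\ell\omega_\ell t_\ell$ is called a \emph{one-sided cycle
shuffle}. Its eigenvalues are indexed by the \emph{lacunar} subsets $I$ of
$\{1,\ldots,n-1\}$, those without two consecutive elements. The eigenvalue
belonging to $I$ is $\omega_I=\sum_\ell\omega_\ell m_{I,\ell}$, where
$\ell+m_{I,\ell}$ is the least element of $I\cup\{n+1\}$ that is $\geq\ell$.

The main theorem of \cite{Gri} (Theorem 4.3 there) concerns a Specht module
$\Sp^\lambda$ over a field. It says that $I$ contributes the eigenvalue
$\omega_I$ exactly $c_I^\lambda$ times, where $c_I^\lambda$ is a
Littlewood--Richardson coefficient. It also says that $t_\omega$ is
diagonalizable on $\Sp^\lambda$ if the $\omega_I$ with $c_I^\lambda\neq0$ are
pairwise distinct. The proof passes through characteristic $0$, gives no
explicit basis, and does not decide what happens when two eigenvalues
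coincide.

Our results use the \emph{Gale order} on lacunar sets. Let $I_{(r)}$ be the
$r$-th largest element of $I$, or $0$ if $r>|I|$. Write $I\preceq K$ if
$I_{(r)}\leq K_{(r)}$ for all $r$. Call a pair $I\prec K$ \emph{tight} if the
indices $r$ with $I_{(r)}\neq K_{(r)}$ form an interval. We work in the Hecke
algebra with parameter $q$, where $m_{I,\ell}$ is replaced by the $q$-integer
$[m_{I,\ell}]_q$ in the definition of $\omega_I$. The symmetric group is the
case $q=1$.

\begin{theorem}[part of Theorem \ref{thm.basis}]
Let $\kk$ be a commutative ring and $q\in\kk$ a unit. Then $\Sp^\lambda$ has
an explicit basis $(v_P)$, indexed by standard tableaux, such that
\[
t_\ell v_P\in[m_{I(P),\ell}]_q\,v_P+\spn\{v_Q\mid I(Q)\succ I(P)\}.
\]
The lacunar set $I(P)$ is read off from the descents of $P$, and exactly
$c_I^\lambda$ tableaux have $I(P)=I$.
\end{theorem}

\begin{theorem}[parts of Theorems \ref{thm.jordan} and \ref{thm.converse}]
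Let $\kk$ be a field and $q\neq0$.
\begin{enumerate}
\item[\textbf{(a)}] A Jordan block of $t_\omega$ on $\Sp^\lambda$ with
eigenvalue $\theta$ is no larger than the longest Gale chain of sets $I$ with
$c_I^\lambda\neq0$ and $\omega_I=\theta$.
\item[\textbf{(b)}] If $\omega_I\neq\omega_K$ for all tight pairs $I\prec K$,
then $t_\omega$ is diagonalizable on every module.
\item[\textbf{(c)}] Let $q=1$ and $\operatorname{char}\kk=0$. If $I\prec K$
is tight and $|I|=|K|$, then $t_\omega$ is not diagonalizable for generic
$\omega$ on the hyperplane $\omega_I=\omega_K$.
\end{enumerate}
\end{theorem}

The \emph{random-to-below shuffle} picks a card uniformly at random and
reinserts it uniformly at random weakly below its position. Up to a scalar,
it is $t_\omega$ with $\omega_\ell=1/(n+1-\ell)$. Its diagonalizability was
left open in \cite[\S12]{GL}: the distinctness criterion fails for $n=12$,
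where $\{1,6,8,10\}$ and $\{6,8,11\}$ give the same eigenvalue. These two sets
are incomparable, so this coincidence by itself is harmless. Later ones are
not.

\begin{theorem}[part of Theorem \ref{thm.r2b}]
The random-to-below shuffle is not diagonalizable for $n=21,30,39,48,\ldots$.
\end{theorem}

The proofs do not use the Fibonacci filtration of \cite{GL,Gri}, which is
built from invariants of parabolic subgroups. They rest on a formula for the
action of $t_\ell$ on products of commuting antisymmetrizers (Lemma
\ref{lem.key}). This formula is a dual and more precise counterpart of the
computation in \cite[\S7]{GL}.

The $q$-deformed shuffles were defined in \cite[\S16]{GL} and discussed in
\cite{GLabs}. The $q$-deformed top-to-random shuffle had been treated earlier
by Lusztig \cite{Lus}. In \cite{Gri}, a $q$-analogue of most of \cite{GL} is
announced as forthcoming, so we claim no priority for the triangularizability
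of the regular representation. Our basis of that representation is a signed
$q$-version of the descent-destroying basis of \cite{GL}. A $q$-analogue for
Specht modules is suggested in \cite{Gri} without proof.

\section{Definitions and notations}

\subsection{Basics}

Fix $n\geq1$, a commutative ring $\kk$ and an element $q\in\kk$. We write
$[a,b]=\{a,a+1,\ldots,b\}$, $[n]=[1,n]$ and $[m]_q=1+q+\cdots+q^{m-1}$.

Permutations are composed from right to left. For $w\in S_n$, let $\len w$ be
its Coxeter length, and let $\Des w=\{i\mid\len(s_iw)<\len w\}$. For a standard
tableau $P$, let $\Des P$ be the set of all $i$ such that $i+1$ lies in a lower
row than $i$.

An element of an algebra over a field is \emph{diagonalizable} if it is
annihilated by a product of distinct monic linear polynomials.

\subsection{The Hecke algebra and its shuffles}

The Hecke algebra $\HH$ is generated over $\kk$ by $T_1,\ldots,T_{n-1}$,
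subject to the braid relations and $(T_i-q)(T_i+1)=0$. It has the standard
basis $(T_w)_{w\in S_n}$. Set
\[
C_{\ell,j}=T_\ell T_{\ell+1}\cdots T_{j-1},\qquad
t_\ell=\sum_{j=\ell}^nC_{\ell,j},\qquad
t_\omega=\sum_{\ell=1}^n\omega_\ell t_\ell\quad(\omega\in\kk^n),
\]
with $C_{\ell,\ell}=1$ and $t_{n+1}=0$. The braid relations give
\begin{equation}\label{eq.braid}
C_{\ell,j}T_i=
\begin{cases}
T_{i+1}C_{\ell,j},&\text{if }\ell\leq i\leq j-2;\\
T_iC_{\ell,j},&\text{if }i\leq\ell-2\text{ or }i\geq j+1.
\end{cases}
\end{equation}

For $D\subseteq[n-1]$, let $W_D$ be the subgroup generated by the $s_i$ with
$i\in D$, and let $w_D$ be its longest element. The antisymmetrizer
\[
y_D=\sum_{u\in W_D}(-q)^{\len w_D-\len u}\,T_u
\]
satisfies $T_iy_D=y_DT_i=-y_D$ for $i\in D$. Put $y_i=T_i-q$. If $I$ is
lacunar, then $y_I=\prod_{i\in I}y_i$, and these factors commute.

\subsection{Specht modules}

Let $\lambda$ be a partition of $n$, and let $f^\lambda$ be the number of
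standard tableaux of shape $\lambda$. Let $P_0$ be the tableau filled with
$1,\ldots,n$ down the columns, from left to right. For a standard tableau $P$,
define $d_P\in S_n$ by $d_PP_0=P$. We quote two results of Dipper and James,
transcribed for left modules.

\begin{enumerate}
\item[(S1)] Over $\mathbb Z[q,q^{-1}]$, the Specht module $\Sp^\lambda$ has a
generator $z$ with $T_iz=-z$ whenever $i$ and $i+1$ share a column of $P_0$.
The vectors $e_P=T_{d_P}z$, for $P$ standard, form a basis
\cite[Theorem 5.6]{DJ1}.
\item[(S2)] Over $\mathbb Q(q)$, we have
$\HH\cong\bigoplus_\lambda(\Sp^\lambda)^{\oplus f^\lambda}$ as left modules
\cite[\S4]{DJ2}.
\end{enumerate}

For any $\kk$ and any unit $q$, the module $\Sp^\lambda$ is obtained by base
change. For $q=1$, it is the classical Specht module, and the $e_P$ are the
standard polytabloids.

The one-line notation of $d_P$ is the column reading word of $P$. This yields
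two rules.
\begin{enumerate}
\item[(R1)] If $i$ and $i+1$ share a column of $P$, then $T_ie_P=-e_P$.
Indeed, $T_iT_{d_P}=T_{d_P}T_j$ for $j=d_P^{-1}(i)$, and $T_jz=-z$.
\item[(R2)] If $i$ lies strictly left of $i+1$ and in a different row, then
$T_ie_P=e_{s_iP}$. Indeed, $s_iP$ is standard and $\len(s_id_P)>\len d_P$.
\end{enumerate}

\subsection{Lacunar sets}

Let $\LL$ be the set of lacunar subsets of $[n-1]$, with the order $\preceq$
from the introduction (named after \cite{Gale}). For $I\in\LL$, set
\[
\omega_I=\sum_{\ell=1}^n\omega_\ell\,[m_{I,\ell}]_q .
\]

For $D\subseteq[n-1]$, define $\lac D\in\LL$ greedily: select $i=\max D$, then
continue with $D\cap[i-2]$, until nothing remains. We put $I(P)=\lac\Des P$ and
$I(w)=\lac\Des w$.

\begin{lemma}\label{lem.lac}
Let $D\subseteq[n-1]$ and $I,K\in\LL$.
\begin{enumerate}
\item[\textbf{(a)}] We have $\lac D=I$ if and only if
$I\subseteq D\subseteq I\cup(I-1)$.
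\item[\textbf{(b)}] If $K\subseteq D$, then $K\preceq\lac D$.
\end{enumerate}
\end{lemma}

The short proof is in the Appendix.

Finally, write $I\cup\{n+1\}=\{i_1<\cdots<i_m\}$. As in \cite{Gri}, let
$c_I^\lambda$ be the coefficient of the Schur function $s_\lambda$ in
\[
z_I=h_{i_1-1}\prod_{j=2}^ms_{(i_j-i_{j-1}-1,\,1)},
\]
where $h_r$ is the complete homogeneous symmetric function.

\begin{proposition}\label{prop.count}
The number of standard tableaux $P$ of shape $\lambda$ with $I(P)=I$ is
$c_I^\lambda$.
\end{proposition}

This is an instance of the classical Schur expansion of ribbon functions. We
prove it in the Appendix as well.

\section{The first main theorem: triangular bases}

\subsection{The theorem}

\begin{definition}
Let $P$ be a standard tableau. Let $I^*(P)$ be the set of all $i\in I(P)$ such
that $i$ and $i+1$ lie in different columns. For $J\subseteq I^*(P)$, put
$s_J=\prod_{i\in J}s_i$. Define
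\[
v_P=\sum_{J\subseteq I^*(P)}(-q)^{|J|}\,e_{s_JP}.
\]
For $w\in S_n$ with $D=\Des w$, define $a_w=y_DT_{w_Dw}$.
\end{definition}

For $i\in I^*(P)$, the entry $i+1$ lies strictly below and strictly left of
$i$. The pairs $\{i,i+1\}$ are disjoint. Hence each $s_JP$ is standard, and
$\len d_{s_JP}=\len d_P-|J|$.

\begin{theorem}\label{thm.basis}
\
\begin{enumerate}
\item[\textbf{(a)}] The $a_w$ form a basis of $\HH$, and
\[
t_\ell a_w\in[m_{I(w),\ell}]_q\,a_w+\spn\{a_u\mid I(u)\succ I(w)\}.
\]
\item[\textbf{(b)}] Let $q$ be a unit. The $v_P$ form a basis of
$\Sp^\lambda$, and
\[
t_\ell v_P\in[m_{I(P),\ell}]_q\,v_P+\spn\{v_Q\mid I(Q)\succ I(P)\}.
\]
\item[\textbf{(c)}] Let $q$ be a unit. The characteristic polynomial of
$t_\omega$ on $\Sp^\lambda$ is $\prod_{I\in\LL}(x-\omega_I)^{c_I^\lambda}$.
Moreover, $\prod_{I:\,c_I^\lambda\neq0}(t_\omega-\omega_I)$ annihilates
$\Sp^\lambda$.
\end{enumerate}
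\end{theorem}

\begin{example}
Let $\lambda=(2,1)$ and $P_1=s_2P_0$. Then $I(P_0)=\{1\}$ and $I(P_1)=\{2\}$.
The basis is $v_{P_0}=e_{P_0}$ and $v_{P_1}=e_{P_1}-qe_{P_0}$. We find
$t_2v_{P_0}=(1+q)v_{P_0}+v_{P_1}$ and $t_2v_{P_1}=0$.
\end{example}

\subsection{The elements $t_\ell y_I$}

Fix $I\in\LL$. Call $j\in[n]$ \emph{free} if $j\notin I\cup(I+1)$. Let
$I(a,j)$ be the set obtained from $I$ by adding $1$ to each element that lies
in $[a,j]$. It belongs to $\LL$ whenever $j$ is free.

\begin{lemma}\label{lem.key}
Let $I\in\LL$, $\ell\in[n]$ and $m=m_{I,\ell}$. If $\ell-1\notin I$, then
\begin{equation}\label{eq.A}
t_\ell y_I=[m]_q\,y_I
+\sum_{\ell\leq p<j<\ell+m}q^{p-\ell}\,y_{I\cup\{p\}}C_{p+1,j}
+\sum_{\substack{j>\ell+m\\ j\text{ free}}}y_{I(\ell,j)}C_{\ell,j}.
\end{equation}
If $\ell-1\in I$, then
\begin{equation}\label{eq.B}
t_\ell y_I=y_I+q\,t_{\ell+1}y_I
+\sum_{\substack{j>\ell\\ j\text{ free}}}
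y_{I(\ell-1,j)}\,y_{\ell-1}C_{\ell+1,j}.
\end{equation}
In both cases,
\begin{equation}\label{eq.tri}
t_\ell y_I\in[m]_q\,y_I+\sum_{K\succ I}y_K\HH .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\ell-1\notin I$. The non-free $j\geq\ell$ come in pairs $i,i+1$
with $i\in I$, and
$(C_{\ell,i}+C_{\ell,i+1})y_I=C_{\ell,i}(1+T_i)y_I=0$. If $j\geq\ell$ is free,
then each $i\in I$ falls under one of the cases of \eqref{eq.braid}. Hence
\begin{equation}\label{eq.free}
t_\ell y_I=\sum_{\substack{j\geq\ell\\ j\text{ free}}}y_{I(\ell,j)}C_{\ell,j}.
\end{equation}
All $j\in[\ell,\ell+m-1]$ are free and have $I(\ell,j)=I$. For these $j$,
repeated use of $T_p=q+y_p$ gives
\[
C_{\ell,j}=q^{j-\ell}+\sum_{p=\ell}^{j-1}q^{p-\ell}y_pC_{p+1,j}.
\]
Here $I\cup\{p\}$ is lacunar, so $y_Iy_p=y_{I\cup\{p\}}$. This proves
\eqref{eq.A}.

Now suppose that $\ell-1\in I$. For $\ell=n$, equation \eqref{eq.B} is trivial.
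For $\ell<n$, we have
\[
t_\ell=1+T_\ell t_{\ell+1}=1+qt_{\ell+1}+y_\ell t_{\ell+1}.
\]
Since $\ell\notin I$, we may expand $t_{\ell+1}y_I$ in the last summand by
\eqref{eq.free}. The only element of $I(\ell+1,j)$ in $[\ell-2,\ell+1]$ is
$\ell-1$. Thus $y_\ell\,y_{I(\ell+1,j)}=y_{I(\ell-1,j)}\,y_{\ell-1}$, which
proves \eqref{eq.B}.

Every index set under a summation sign in \eqref{eq.A} or \eqref{eq.B} arises
from $I$ by inserting an element or by raising at least one element. So it is
$\succ I$. This gives \eqref{eq.tri} in the first case. In the second case,
substitute \eqref{eq.A} for $t_{\ell+1}y_I$ (if $\ell<n$) and use
$1+q[m-1]_q=[m]_q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.basis}}

\begin{proof}[Proof of Theorem \ref{thm.basis}.]
We have $a_w=T_w+(\text{terms of smaller length})$. Likewise, $v_P$ is $e_P$
plus a combination of $e_Q$ with $\len d_Q<\len d_P$. So both families are
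bases.

The remaining claims of \textbf{(a)} and \textbf{(b)} prescribe certain matrix
entries. These entries are specializations of elements of $\mathbb Z[q]$ and
$\mathbb Z[q,q^{-1}]$, respectively. We may therefore assume that
$\kk=\mathbb Q(q)$.

If a vector $v$ in a module $M$ satisfies $T_iv=-v$ for all $i\in K$, where
$K\in\LL$, then $y_Kv=(-1-q)^{|K|}v$, so that $v\in y_KM$. Consequently,
\begin{equation}\label{eq.aw}
a_w\in y_K\HH\qquad\text{for all lacunar }K\subseteq\Des w.
\end{equation}
Next, let $P^-=s_{I^*(P)}P$. Rule (R2) shows that
$v_P=y_{I^*(P)}e_{P^-}$. So $T_iv_P=-v_P$ for $i\in I^*(P)$. The same holds for
$i\in I(P)\setminus I^*(P)$ by (R1), because then $T_i$ commutes with
$y_{I^*(P)}$. Hence
\begin{equation}\label{eq.vP}
v_P\in y_{I(P)}\Sp^\lambda .
\end{equation}

Let $\mathcal U$ be an upward closed subset of $\LL$, and set
$N(M)=\sum_{K\in\mathcal U}y_KM$. We claim that
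\begin{equation}\label{eq.N}
N(\HH)=\spn\{a_w\mid I(w)\in\mathcal U\},\qquad
N(\Sp^\lambda)=\spn\{v_P\mid I(P)\in\mathcal U\}.
\end{equation}
The inclusions $\supseteq$ follow from \eqref{eq.aw} and \eqref{eq.vP}.

The space $y_K\HH$ is spanned by one element $y_KT_w$ for each coset $W_Kw$.
Each coset contains exactly one $w$ with $K\subseteq\Des w$, namely its longest
element. By \eqref{eq.aw} and linear independence, the $a_w$ with
$K\subseteq\Des w$ therefore span $y_K\HH$. They satisfy $I(w)\succeq K$ by
Lemma \ref{lem.lac} \textbf{(b)}. This proves the first equality in
\eqref{eq.N}.

The Robinson--Schensted correspondence sends $w$ to a pair $(P,Q)$ with
$\Des P=\Des w$ \cite[Lemma 7.23.1]{Sta}. Together with (S2), this gives
\[
\sum_\lambda f^\lambda\dim N(\Sp^\lambda)=\dim N(\HH)
=\sum_\lambda f^\lambda\cdot
\#\{P\text{ of shape }\lambda\mid I(P)\in\mathcal U\}.
\]
Each summand on the left is at least the corresponding summand on the right.
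So they are equal, and the second equality in \eqref{eq.N} follows.

Now take $I=I(P)$ and $\mathcal U=\{K\mid K\succ I\}$. By \eqref{eq.vP} and
\eqref{eq.tri}, we have $(t_\ell-[m_{I,\ell}]_q)v_P\in N(\Sp^\lambda)$. With
\eqref{eq.N}, this proves \textbf{(b)}. The same argument with \eqref{eq.aw}
proves \textbf{(a)}.

Over any $\kk$, order the $v_P$ along a linear extension of $\preceq$. By
\textbf{(b)} and Proposition \ref{prop.count}, the matrix of $t_\omega$ is block
triangular, with scalar diagonal blocks $\omega_I$ of sizes $c_I^\lambda$. This
proves \textbf{(c)}.
\end{proof}

\section{The second main theorem: Jordan blocks}

\subsection{The theorem}

\begin{theorem}\label{thm.jordan}
Let $\kk$ be a field and $\omega\in\kk^n$.
\begin{enumerate}
\item[\textbf{(a)}] Let $q\neq0$. If $t_\omega$ has a Jordan block of size $h$
with eigenvalue $\theta$ on $\Sp^\lambda$, then there are
$I_1\prec\cdots\prec I_h$ in $\LL$ with $c_{I_j}^\lambda\neq0$ and
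$\omega_{I_j}=\theta$ for all $j$.
\item[\textbf{(b)}] If $\omega_I\neq\omega_K$ for all tight pairs $I\prec K$,
then $t_\omega$ is a diagonalizable element of $\HH$. Thus it acts
diagonalizably on every $\HH$-module.
\end{enumerate}
\end{theorem}

This gives an explicit open cone of diagonalizable shuffles for every $n$.

\begin{corollary}\label{cor.cone}
Let $\kk=\mathbb R$ and $q=1$. If
$2\omega_\ell>\omega_1+\cdots+\omega_{\ell-1}$ for all $\ell\in[n-1]$, then
$t_\omega$ is diagonalizable.
\end{corollary}

The strict inequalities cannot be replaced by weak ones: the shuffle with $n=3$
and $\omega=(6,3,2)$ is not diagonalizable \cite[Remark 4.2]{GL}.

\subsection{Lemmas on triangular matrices}

The first lemma is standard linear algebra. Consider a finite-dimensional
vector space with a basis whose members are labelled by elements of a poset.
The \emph{labels of a vector} are the labels of the basis vectors occurring in
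it.

\begin{lemma}\label{lem.supp}
Let $F$ be a linear operator that sends each basis vector with label $I$ to
$\theta_I$ times itself plus basis vectors with larger labels. Let $v$ lie in
the generalized $\theta$-eigenspace of $F$. Then every minimal label $I$ of $v$
has $\theta_I=\theta$. Moreover, every label of $(F-\theta)v$ is strictly larger
than some minimal label of $v$.
\end{lemma}

\begin{proof}
For a minimal label $I$, the $I$-component of $(F-\theta)^Nv$ is
$(\theta_I-\theta)^N$ times that of $v$. It vanishes for large $N$, so
$\theta_I=\theta$. Thus $F-\theta$ strictly raises the minimal labels of $v$,
and it lowers no label.
\end{proof}

We now lift $t_\omega$ to a triangular matrix over $\HH$. Equations
\eqref{eq.A} and \eqref{eq.B}, with the former substituted into the latter,
write $t_\ell y_I-[m_{I,\ell}]_qy_I$ as a specific sum of terms $y_Kh$. Each term
carries a summation index $j$ and is of one of two kinds:
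\begin{itemize}
\item an \emph{insertion term}, with $K=I\cup\{p\}$ and $\ell\leq p<j$;
\item a \emph{raising term}, with $K=I(\ell',j)$ and
$\ell'\in\{\ell-1,\ell,\ell+1\}$.
\end{itemize}
For $K\neq I$, let $A_{K,I}\in\HH$ be the sum of $\omega_\ell h$ over all $\ell$
and all these terms $y_Kh$. Put $A_{I,I}=\omega_I$. Then $A_{K,I}=0$ unless
$K\succeq I$, and $t_\omega y_I=\sum_Ky_KA_{K,I}$. By iteration,
\begin{equation}\label{eq.lift}
\varphi(t_\omega)\,y_I=\sum_{K}y_K\,\varphi(A)_{K,I}
\qquad\text{for all }\varphi\in\kk[x].
\end{equation}

Fix $r,c\geq1$, and let $\mathcal C=\{S\in\LL\mid S_{(r)}=c\}$. Write each
$S\in\mathcal C$ as $L\cup\{c\}\cup R$, where $L$ lies below $c$ and $R$ lies
above $c$. This identifies $\mathcal C$ with the product of the poset of
possible $L$ and the poset of possible $R$.

\begin{lemma}\label{lem.prod}
There are matrices $A'$ and $A''$ over $\HH$ such that, on $\mathcal C$,
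\[
A_{(L',R'),(L,R)}=\delta_{R',R}\,A'_{L',L}+\delta_{L',L}\,A''_{R',R},
\]
and such that every entry of $A'$ commutes with every entry of $A''$.
\end{lemma}

\begin{proof}
Let $S=(L,R)\in\mathcal C$. We list the terms $y_Kh$ of $t_\ell y_S$ with
$K\in\mathcal C$.

Suppose that $\ell\leq c$. No term has $j=c$. A term with $j>c$ is a raising
term that raises $c$, so $K\notin\mathcal C$. The terms with $j<c$ change only
$L$, and their $h$ lies in the subalgebra generated by $T_1,\ldots,T_{c-2}$.
These terms and the number $m_{S,\ell}$ do not depend on $R$. Their
contributions define $A'$.

Suppose that $\ell>c$. An insertion term adds an element above $c$, so
$K\notin\mathcal C$. For $\ell=c+1$, the terms of the last sum in \eqref{eq.B}
raise $c$, so again $K\notin\mathcal C$. All other terms change only $R$, and
their $h$ lies in the subalgebra generated by $T_{c+1},\ldots,T_{n-1}$. These
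terms and the number $m_{S,\ell}$ do not depend on $L$. Their contributions
define $A''$.

The two subalgebras commute with each other.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{thm.jordan}.]
\textbf{(a)} Choose $v$ in the generalized eigenspace with
$(t_\omega-\theta)^{h-1}v\neq0$. Give $v_P$ the label $I(P)$. Starting from
$j=h$ and going backwards, Lemma \ref{lem.supp} yields minimal labels $I_j$ of
$(t_\omega-\theta)^{j-1}v$ with $I_1\prec\cdots\prec I_h$ and
$\omega_{I_j}=\theta$. Proposition \ref{prop.count} gives
$c_{I_j}^\lambda\neq0$.

\textbf{(b)} Let $\varphi=\prod(x-\theta)$, where $\theta$ runs over the
distinct values of the $\omega_I$. Since $y_\varnothing=1$, equation
\eqref{eq.lift} shows that it suffices to prove $\varphi(A)=0$.

For an interval $\mathcal I$ of $\LL$, let $A_{\mathcal I}$ be the corresponding
principal submatrix. By triangularity,
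$\varphi(A)_{\mathcal I}=\varphi(A_{\mathcal I})$, and this matrix is nilpotent.
As $\varphi$ is squarefree, $A_{\mathcal I}$ is diagonalizable if and only if
$\varphi(A_{\mathcal I})=0$.

Assume that $\varphi(A)\neq0$. Choose $I\prec K$ with $\varphi(A)_{K,I}\neq0$
such that the interval $\mathcal I$ from $I$ to $K$ is minimal under inclusion.
Then the $(K,I)$ entry is the only nonzero entry of $\varphi(A_{\mathcal I})$.
This matrix commutes with $A_{\mathcal I}$, so
$(\omega_K-\omega_I)\varphi(A)_{K,I}=0$. Hence $\omega_I=\omega_K$, and by
assumption the pair is not tight.

Thus there is an $r$ with $I_{(r)}=K_{(r)}=c\geq1$ such that $I$ and $K$ differ
both below and above $c$. Then
$\mathcal I=\mathcal I'\times\mathcal I''\subseteq\mathcal C$, where both factors
have more than one element. By Lemma \ref{lem.prod}, the matrix
$A_{\mathcal I}$ is the sum of the commuting matrices
$A'_{\mathcal I'}\otimes1$ and $1\otimes A''_{\mathcal I''}$.

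Fix a point of $\mathcal I''$. The restriction of $A$ to the corresponding copy
of $\mathcal I'$ is $A'_{\mathcal I'}$ plus a scalar. This copy is a proper
subinterval of $\mathcal I$, so $A'_{\mathcal I'}$ is diagonalizable by
minimality. The same holds for $A''_{\mathcal I''}$. A sum of two commuting
diagonalizable elements is diagonalizable. Hence $\varphi(A_{\mathcal I})=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.cone}.]
The assumption forces $\omega_1,\ldots,\omega_{n-1}>0$. Let $I\prec K$. Take the
least $r$ with $I_{(r)}<K_{(r)}$, and replace $i=I_{(r)}$ by $i+1$. (For $i=0$,
this means inserting $1$.) The new set is lacunar and $\preceq K$.

This step increases $m_{I,\ell}$ by at most $1$ for $\ell\leq i$, decreases
$m_{I,i+1}$ by at least $2$, and changes no other $m_{I,\ell}$. So it strictly
decreases $\omega_I$. Iterating, we obtain $\omega_K<\omega_I$, and Theorem
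\ref{thm.jordan} \textbf{(b)} applies.
\end{proof}

\section{Jordan blocks on two-row Specht modules}

In this section, $q=1$ and $\kk$ is a field of characteristic $0$.

\subsection{The theorems}

\begin{theorem}\label{thm.converse}
Let $I\prec K$ be a tight pair with $|I|=|K|=k$. Then the hyperplane
$\{\omega\mid\omega_I=\omega_K\}$ has a nonempty Zariski-open subset on which
$t_\omega$ does not act diagonalizably on $\Sp^{(n-k,k)}$.
\end{theorem}

\begin{theorem}\label{thm.r2b}
Let $n=9d+3$ with $d\geq2$. Then $\sum_{\ell=1}^n t_\ell/(n+1-\ell)$ does not
act diagonalizably on $\Sp^{(n-3,3)}$.
\end{theorem}

The tight pair responsible for Theorem \ref{thm.r2b} is
$\{1,\,6d+2,\,7d+4\}\prec\{6d+2,\,6d+4,\,7d+4\}$. For $n=21$, its two
eigenvalues agree because $\frac26+\frac27=\frac{13}{21}$. It suffices to prove
both theorems for $\kk=\mathbb Q$, which we now assume.

\subsection{The vectors $f_B$}

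It is convenient to count positions from the right. We encode a $k$-element set
$I\in\LL$ by the tuple $B=(b_1<\cdots<b_k)$ with $b_i=n+1-I_{(i)}$, and we put
$b_0=0$ and $b_{k+1}=n+1$. Passing from $I$ to $B$ reverses the order, where
tuples are compared entrywise. Set
\[
\mu_r=\omega_{n+1-r},\qquad W_b=\sum_{r=b}^n\mu_r,\qquad
\beta_B(r)=\max\{b_i\mid b_i\leq r\}\quad(r\in[n]).
\]
Then $m_{I,n+1-r}=r-\beta_B(r)$. Hence $\omega_I=\sum_rr\mu_r-g(B)$, where
\[
g(B)=\sum_{r=1}^n\mu_r\beta_B(r)=\sum_{i=1}^k(b_i-b_{i-1})W_{b_i}.
\]

Let $S_n$ act on the words of length $n$ in noncommuting letters $\xx,\zz$ by
permuting positions. We identify a tabloid of shape $(n-k,k)$ with the word
whose letters $\zz$ mark the entries of its second row. With
$\cc=\xx\zz-\zz\xx$, define
\[
f_B=\xx^{n-b_k}\,\cc\,\xx^{b_k-b_{k-1}-2}\,\cc\cdots
\cc\,\xx^{b_2-b_1-2}\,\cc\,\xx^{b_1-2}.
\]
This is the polytabloid of a tableau whose two-cell columns are the pairs
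$(i,i+1)$ with $i\in I$. So $f_B\in\Sp^{(n-k,k)}$. The $f_B$ are linearly
independent, since their lexicographically first words are distinct.

Let $B[i,j]$ be obtained from $B$ by subtracting $1$ from $b_i,\ldots,b_j$.

\begin{lemma}\label{lem.dimer}
We have
\[
t_\omega f_B=\omega_If_B+\sum_{1\leq i\leq j\leq k}
(b_i-b_{i-1}-2)\,(W_{b_j-1}-W_{b_{j+1}})\,f_{B[i,j]},
\]
where the terms with $b_i-b_{i-1}=2$ are omitted.
\end{lemma}

\begin{proof}
Let $\partial_\xx$ and $\partial_\zz$ be the derivations that delete one letter
$\xx$ or $\zz$, respectively, in all possible ways. Both annihilate $\cc$. The
shuffle $t_{n+1-r}$ applies $\xx\partial_\xx+\zz\partial_\zz$ to the last $r$
letters of a word.

Let $v$ be a product of $\xx$'s and $\cc$'s. If $v$ has degree $r$, then the
shuffle sends $v$ to $\xx\,\partial_\xx v$. If $v$ has degree $r-1$, then it
sends $\cc v=\xx(\zz v)-\zz(\xx v)$ to
\[
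\cc v+(\xx\xx\zz-\zz\xx\xx)\,\partial_\xx v
=\cc v+(\xx\cc+\cc\xx)\,\partial_\xx v .
\]

Number the runs of $\xx$'s in $f_B$, including empty ones, by $0,\ldots,k$ from
the right. Run $i-1$ has $b_i-b_{i-1}-2$ letters. Moving one of them to run
$j\geq i$ produces $f_{B[i,j]}$. By the two formulas above, $t_{n+1-r}$ performs
each such move once if $b_j-1\leq r\leq b_{j+1}-1$, and not at all otherwise.
The remaining terms add up to $(r-\beta_B(r))f_B$. Multiply by $\mu_r$ and sum
over $r$.
\end{proof}

For $B'\leq B$, let $V[B',B]$ be the span of the $f_X$ with $X\leq B$, modulo
the span of those with $X\not\geq B'$. By Lemma \ref{lem.dimer}, this is a
subquotient of $\Sp^{(n-k,k)}$ for the action of $t_\omega$. It has the basis
$(f_X)_{B'\leq X\leq B}$. A subquotient of a diagonalizable operator is
diagonalizable, so it suffices to find Jordan blocks on these spaces.

\subsection{Proof of Theorem \ref{thm.converse}}

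\begin{proof}[Proof of Theorem \ref{thm.converse}.]
Let $B$ and $B'$ encode $I$ and $K$. By tightness, there are $u\leq v$ such
that $b_i'<b_i$ for $i\in[u,v]$ and $b_i'=b_i$ for all other $i$.

Call $\mu$ \emph{good for} $(B',B)$ if $g(B')=g(B)$ and the corresponding
eigenspace of $t_\omega$ on $V[B',B]$ is one-dimensional. This eigenspace is
then spanned by $f_{B'}$. The eigenvalue occurs at least twice on the diagonal,
so a good $\mu$ gives a nontrivial Jordan block. Goodness is a Zariski-open
condition on the hyperplane $g(B')=g(B)$. We show by induction on $v-u$ that a
good $\mu$ exists.

Let $u=v$. The function $\beta_{B'}-\beta_B$ is positive at $b_u'$ and negative
at $b_u$. So the hyperplane contains a point with all $\mu_r>0$. At this point,
the matrix on $V[B',B]$ is bidiagonal with positive off-diagonal entries. Hence
all its eigenspaces are one-dimensional.

Let $u<v$. Let $S$ be obtained from $B$ by replacing $b_u$ by $b_u'$. Let $E$ be
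the linear space of all $\mu$ with $g(B)=g(S)=g(B')$. We claim that each of the
following open conditions holds somewhere on $E$:
\begin{enumerate}
\item[(i)] $\mu$ is good for $(B',S)$;
\item[(ii)] $\mu$ is good for $(S,B)$;
\item[(iii)] $g(X)\neq g(B)$, for a given $X\notin\{B,S,B'\}$ with
$B'\leq X\leq B$.
\end{enumerate}

For (i), take a good $\mu$ by induction. Varying $\mu_{b_u'}$ changes the matrix
on $V[B',S]$ only by a scalar, but it does change $g(S)-g(B)$. So we can move
$\mu$ into $E$. For (ii), argue in the same way with $\mu_{b_v}$, which changes
the matrix on $V[S,B]$ only by a scalar and does change $g(S)-g(B')$.

For (iii), suppose that $g(X)=g(B)$ on all of $E$, where
$X=(x_1,\ldots,x_k)$. Then
\[
\beta_X=\kappa_0\beta_B+\kappa_1\beta_S+\kappa_2\beta_{B'}
\qquad\text{with }\kappa_0+\kappa_1+\kappa_2=1.
\]
Evaluation at $b_u'$ gives $\kappa_0\in\{0,1\}$, since
$\beta_X(b_u')\in\{b_{u-1},b_u'\}$. Evaluation at $b_v$ gives
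$x_v=b_v-\kappa_2(b_v-b_v')$, so $\kappa_2\geq0$. If $\kappa_2=0$, then
$X\in\{B,S\}$, which is excluded.

Hence $\kappa_2>0$ and $x_v<b_v$. Neither $\beta_X$ nor $\beta_{B'}$ jumps at
$b_v$. Therefore
\[
\kappa_0(b_v-b_{v-1})+\kappa_1(b_v-b^*)=0,
\]
where $b^*$ is the $(v-1)$-st entry of $S$. If $\kappa_0=0$, then
$\kappa_1=0$ and $X=B'$, which is excluded. Thus $\kappa_0=1$ and
$\kappa_1=-\kappa_2$.

The function $\rho(z)=(z-b_u)/(z-b_u')$ is strictly increasing and less than $1$
for $z>b_u'$. The last displayed equation gives $\kappa_2=\rho(b_{u+1})$ if
$v=u+1$, and $\kappa_2=1$ otherwise. In either case,
$\kappa_2\geq\rho(b_{u+1})$.

Now $\beta_X=\beta_B+\kappa_2(\beta_{B'}-\beta_S)$. The inequality
$\beta_X(b_u)\leq b_u$ forces $\beta_{B'}(b_u)=b_u'$. So $z=b_{u+1}'$ satisfies
$b_u<z<b_{u+1}$. We obtain $\beta_X(z-1)=b_u$ and
$\beta_X(z)=b_u+\kappa_2(z-b_u')$. Thus $\beta_X$ jumps at $z$, which means that
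$\beta_X(z)=z$. This gives $\kappa_2=\rho(z)<\rho(b_{u+1})$, a contradiction.

Since $E$ is irreducible, some $\mu\in E$ satisfies (i), (ii) and all instances
of (iii). Let $f\in V[B',B]$ be an eigenvector for the common eigenvalue. By
(ii), its image in the quotient $V[S,B]$ is a multiple of $f_S$. So $f_B$ does
not occur in $f$. By (iii) and Lemma \ref{lem.supp} (for the reversed order),
every maximal label of $f$ is $S$ or $B'$. Hence $f\in V[B',S]$, and (i) shows
that $f$ is a multiple of $f_{B'}$. So $\mu$ is good for $(B',B)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.r2b}}

Theorem \ref{thm.converse} says nothing about a particular $\omega$. For the
random-to-below shuffle, we detect a Jordan block by reducing the eigenvector
equations modulo a prime.

\begin{proof}[Proof of Theorem \ref{thm.r2b}.]
Here $\mu_r=1/r$ and $\sum_rr\mu_r=n$. We work on $V=V[B',B]$, where
\[
B'=(2d,\,3d,\,3d+2),\qquad B=(2d,\,3d+2,\,n).
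\]
The tuples in this interval are $(2d,\,3d+i,\,3d+2+s)$ with $0\leq i\leq2$ and
$i\leq s\leq6d+1$. Denote their basis vectors by $f_{i,s}$ and their $g$-values
by $g_{i,s}$. Vectors and coordinates with indices outside this range are
understood to be $0$. We abbreviate $b=3d+2+s$. Then
\[
g_{i,s}=2d\,W_{2d}+(d+i)\,W_{3d+i}+(s+2-i)\,W_b .
\]
In particular,
\begin{equation}\label{eq.coll}
g_{0,0}-g_{2,6d+1}=\frac{d}{3d}+\frac{d}{3d+1}-\frac{6d+1}{9d+3}=0 .
\end{equation}

\medskip\noindent\textit{Step 1: a change of basis.}
Put $U_i=W_{3d+i}-W_b$. Lemma \ref{lem.dimer} reads
\[
t_\omega f_{i,s}=\bigl(n-2dW_{2d}-(d+s+2)W_b\bigr)f_{i,s}
+\Phi f_{i,s}+W_{b-1}\Psi f_{i,s},
\]
where
\begin{align*}
\Phi f_{i,s}&=-(d+i)U_if_{i,s}+(d+i-2)U_{i-1}f_{i-1,s},\\
\Psi f_{i,s}&=(s-i)f_{i,s-1}+(d+i-2)f_{i-1,s-1}.
\end{align*}
Introduce the basis
\[
e_{0,s}=f_{0,s},\qquad e_{1,s}=f_{1,s}-(d-1)f_{0,s},\qquad
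e_{2,s}=f_{2,s}-df_{1,s}+\tbinom d2f_{0,s},
\]
with the same index range. Direct substitution gives
$\Psi e_{i,s}=(s-i)e_{i,s-1}$ and
\begin{align*}
\Phi e_{1,s}&=-(d+1)\bigl(U_1f_{1,s}-(d-1)U_0f_{0,s}\bigr),\\
\Phi e_{2,s}&=-(d+2)\bigl(U_2f_{2,s}-dU_1f_{1,s}+\tbinom d2U_0f_{0,s}\bigr).
\end{align*}
Since $U_0-U_1=\frac1{3d}$ and $U_1-U_2=\frac1{3d+1}$, it follows that
\begin{equation}\label{eq.e}
t_\omega e_{i,s}=(n-g_{i,s})\,e_{i,s}+(s-i)W_{b-1}\,e_{i,s-1}
+\sum_{j<i}\Gamma_{i,j}\,e_{j,s},
\end{equation}
where
\[
\Gamma_{1,0}=\frac{d^2-1}{3d},\qquad
\Gamma_{2,1}=\frac{d(d+2)}{3d+1},\qquad
\Gamma:=\Gamma_{2,0}=-\frac{(d-1)(d+2)}{6(3d+1)}.
\]

\medskip\noindent\textit{Step 2: the eigenvector equations.}
Assume that $t_\omega$ is diagonalizable on $V$. By \eqref{eq.coll} and
\eqref{eq.e}, the number $\theta=n-g_{0,0}$ is an eigenvalue on the quotient of
$V$ by the span of all $e_{0,s}$ and $e_{1,s}$. Hence $V$ contains a
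$\theta$-eigenvector $\sum\alpha_{i,s}e_{i,s}$ in which some $\alpha_{2,s}$ is
nonzero.

By Bertrand's postulate, there is a prime $p$ with $n/2<p<n$. Put $m=p-3d-2$, so
that $1\leq m\leq6d$. Let $\mathcal O$ be the ring of rational numbers with
denominator prime to $p$. Congruences will be taken in $\mathcal O$ modulo $p$.
All $\Gamma_{i,j}$ lie in $\mathcal O$, and $\Gamma$ and $m$ are units.

We have $pW_r\equiv1$ for $r\leq p$, and $pW_r\equiv0$ for $r>p$. Therefore the
numbers $\delta_{i,s}=p(g_{i,s}-g_{0,0})$ lie in $\mathcal O$ and satisfy
\begin{equation}\label{eq.delta}
\delta_{i,s}\equiv s\quad\text{for }s\leq m,\qquad
\delta_{i,s}\equiv i-2\quad\text{for }s>m.
\end{equation}
Rescale the coordinates by
$\xi_{i,s}=\alpha_{i,s}\,p^s\prod_{u=0}^{s-1}W_{3d+2+u}$. The scaling factors are
nonzero rational numbers. By \eqref{eq.e}, the eigenvector equations become
\begin{equation}\label{eq.xi}
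\delta_{i,s}\,\xi_{i,s}=(s+1-i)\,\xi_{i,s+1}
+p\sum_{j>i}\Gamma_{j,i}\,\xi_{j,s}
\qquad(i\leq s\leq6d+1).
\end{equation}
We solve them for $i=2,1,0$ in turn.

\medskip\noindent\textit{Step 3: the case $i=2$.}
Here $\delta_{2,s}\xi_{2,s}=(s-1)\xi_{2,s+1}$, and $\delta_{2,s}$ is a unit for
$2\leq s\leq m$. If $\xi_{2,m+1}$ were $0$, then all $\xi_{2,s}$ would vanish.
So we may normalize $\xi_{2,m+1}=m$. Descending induction using
\eqref{eq.delta} gives
\begin{equation}\label{eq.row2}
\xi_{2,s}\equiv s-1\qquad\text{for }1\leq s\leq m+1 .
\end{equation}

For $m<s\leq6d$, we have $\delta_{2,s}\in p\mathcal O$ and $0<s-1<2p$. So
$\delta_{2,s}/(s-1)\in\mathcal O$. For $s=m+1$, this ratio even lies in
$p\mathcal O$. Hence $\xi_{2,s}\in p\mathcal O$ for all $s\geq m+2$.

\medskip\noindent\textit{Step 4: the cases $i=1$ and $i=0$.}
For $i\leq1$ and $s\geq1$, the number $\delta_{i,s}$ is a unit. Descending
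induction on $s$ in \eqref{eq.xi} shows first that
$\xi_{1,s}\in p\mathcal O$, and then that $\xi_{0,s}\in p\mathcal O$, for all
$s\geq1$. Write $\xi_{0,s}=p\gamma_s$. Dividing \eqref{eq.xi} by $p$, we find
\[
\delta_{0,s}\gamma_s\equiv(s+1)\gamma_{s+1}+\Gamma\,\xi_{2,s}
\qquad(1\leq s\leq6d+1).
\]
By Step 3 and descending induction, $\gamma_s\equiv0$ for $s\geq m+2$. The case
$s=m+1$ then gives $-2\gamma_{m+1}\equiv m\Gamma$. For $1\leq s\leq m$, equations
\eqref{eq.delta} and \eqref{eq.row2} give
\[
s\gamma_s-(s+1)\gamma_{s+1}\equiv(s-1)\Gamma .
\]
Summing over these $s$, we obtain
\[
\gamma_1\equiv-\frac{m(m+1)}2\,\Gamma+\frac{m(m-1)}2\,\Gamma=-m\Gamma
\not\equiv0 .
\]
But equation \eqref{eq.xi} for $i=s=0$ says that $\xi_{0,1}=0$. This
contradiction proves the theorem.
\end{proof}

\section{Final remarks}

Theorem \ref{thm.basis} gives the eigenvalues on $\Sp^\lambda$ of every
noncommutative polynomial in $t_1,\ldots,t_n$: substitute $[m_{I,\ell}]_q$ for
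$t_\ell$. It also provides a filtration as in \cite[Theorem 4.4]{Gri} without
the assumption of characteristic $0$, with free subquotients and explicit bases.

We have not obtained a necessary and sufficient criterion for
diagonalizability. Theorem \ref{thm.converse} shows that no hyperplane coming
from a tight pair of equal sizes can be dropped from Theorem \ref{thm.jordan}
\textbf{(b)}. Tight pairs of unequal sizes behave differently. For example,
$\varnothing\prec\{1\}$ is tight, yet every element of $\mathbb Q[S_2]$ is
diagonalizable. We do not know exactly which of these pairs produce Jordan
blocks.

We also do not know whether $21$ is the least $n$ for which the random-to-below
shuffle fails to be diagonalizable, or whether it fails for all large $n$.

\appendix

\section{Omitted proofs}

\subsection{Proof of Lemma \ref{lem.lac}}

\begin{proof}
\textbf{(a)} Every element of $D$ that the greedy procedure skips is one less
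than a selected element. This proves ``only if''. Conversely, let
$I\subseteq D\subseteq I\cup(I-1)$ with $I\neq\varnothing$. Then $i=\max I$
equals $\max D$, and the same inclusions hold for $I\setminus\{i\}$ and
$D\cap[i-2]$. Induct on $|I|$.

\textbf{(b)} Let $I=\lac D$. Clearly $K_{(1)}\leq I_{(1)}$. If
$K_{(r)}\leq I_{(r)}$ and $K_{(r+1)}>0$, then $K_{(r+1)}$ is an element of $D$
that is at most $I_{(r)}-2$. Hence $K_{(r+1)}\leq I_{(r+1)}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.count}}

\begin{proof}
The function $h_j$ enumerates the weakly increasing words of length $j$ over the
positive integers. Hence $s_{(j-1,1)}=h_1h_{j-1}-h_j$ enumerates the words
$u_1>u_2\leq u_3\leq\cdots\leq u_j$. By concatenation, $z_I$ enumerates the words
of length $n$ whose descent set $D$ satisfies
$I\subseteq D\subseteq I\cup(I-1)$. By Lemma \ref{lem.lac} \textbf{(a)}, this
condition says that $\lac D=I$.

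Row insertion is a content-preserving bijection from words to pairs of a
semistandard tableau and a standard tableau of the same shape. The descent set
of the word is that of the standard tableau \cite[\S7.11 and Lemma
7.23.1]{Sta}. Thus $z_I$ is the sum of $s_{\operatorname{shape}(P)}$ over all
standard tableaux $P$ with $n$ cells and $I(P)=I$.
\end{proof}

\end{document}
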